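\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of rigidity for three-manifolds with constant vector curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cvc}{cvc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{abstract}
Schmidt and Wolfson proved that a complete three-manifold of finite volume with extremal constant vector curvature $-1$ is either hyperbolic or covered by a left-invariant metric on $E(1,1)$ or $\widetilde{\SL(2,\R)}$.

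We give a short self-contained proof. A formula for the volume of a compact set moved by the natural flow yields a stable and an unstable vector field. These two fields and the generator of the flow span the Lie algebra of the group. The companion theorems on hyperbolic rank and on vector curvature $0$ are also recovered.
\end{abstract}

\maketitle

\setcounter{secnumdepth}{1}

\section{\bf Introduction}

We give a short proof of the main theorem of Schmidt and Wolfson \cite{scwo1} on three-manifolds with constant vector curvature.

Following them, we say that a connected Riemannian manifold has $\cvc(\e)$ when each of its tangent vectors belongs to some plane of sectional curvature $\e$. The value $\e$ is \textit{extremal} if it bounds the sectional curvature from above or from below. A point is \textit{isotropic} if the sectional curvature there does not depend on the plane. The main theorem is the following; completeness is a standing assumption in \cite[Section 4]{scwo1}, where it is proved.

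\begin{thm}[Schmidt--Wolfson]\label{main}
Let $M$ be a complete $\cvc(-1)$ three-manifold of finite volume with extremal curvature $-1$. Either $M$ is real hyperbolic, or its sectional curvatures have range $[-1,1]$ and its universal covering is isometric to $E(1,1)$ or $\widetilde{\SL(2,\R)}$ with a left-invariant metric. In particular, $\sec\leq -1$ forces $M$ to be real hyperbolic.
\end{thm}

The volume hypothesis cannot be dropped \cite{scwo2}. Two further theorems of \cite{scwo1} need little extra work, and we include their proofs. \textit{Positive hyperbolic rank} means that every complete geodesic $\gamma$ carries a nontrivial orthogonal Jacobi field $J$ with $\sec(\dot\gamma,J)=-1$ wherever $J\neq0$.

\begin{thm}[Schmidt--Wolfson]\label{rank}
If a complete three-manifold of finite volume has positive hyperbolic rank and $-1$ is extremal, then it has constant curvature $-1$.
\end{thm}

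\begin{thm}[Schmidt--Wolfson]\label{zero}
Let $M$ be a complete $\cvc(0)$ three-manifold of finite volume with extremal curvature $0$. Then $M$ is a Riemannian product near each non-isotropic point. If every point is non-isotropic, the universal covering of $M$ is a Riemannian product.
\end{thm}

Lin \cite{li} removed the curvature bound from Theorem \ref{rank}. Florit and Ziller \cite{flzi} extended Theorem \ref{zero} to all dimensions and shortened its proof. The closest later work on Theorem \ref{main} is that of Gorodski and Guimar\~aes \cite[Theorem 1.4]{gogu}, who treat it within a general theory of $\kappa$-nullity.

Like \cite{scwo1} and \cite{gogu}, we study a geodesic unit vector field $\xi$ on the non-isotropic set, and we first show that $\di\xi=0$. The proof is simpler in two places.

First, both of those papers find the limits of $\di\xi$ at the two ends of each orbit, and then exclude the unwanted limits using tubes over transversal discs. Here the flow $\phi_t$ of $\xi$ satisfies
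$$
\vol(\phi_tK)=\vol(K)+\sinh t\cosh t\int_K\tr A+\sinh^2t\int_K(\det A+1)
$$
for every compact set $K$, where $A=\n\xi|_{\xi^\perp}$. The left side is bounded, so both integrals vanish. There are no cases to consider.

Second, the proof in \cite{scwo1} goes on to use nine curvature equations in an orthonormal frame, normal forms for $A$, Poincar\'e recurrence, and Singer's homogeneity criterion. It then identifies the group through a separate classification of the homogeneous examples, which rests on work of Sekigawa and Milnor. We need none of these. We use the unit eigenvectors $X,Y$ of $A$, although they need not be orthogonal. The Jacobi identity and a three-line lemma show that $X,Y,\xi$ span a Lie algebra, which appears in its standard form.

Several ingredients are borrowed. The Jacobian $\ell_t$ of Section \ref{section:general} occurs in \cite{scwo1} as the solution of an auxiliary differential equation. Its expression as a determinant and the identity (\ref{conserved}) are in \cite[Section 2]{gogu}. Florit and Ziller \cite{flzi} consider $\vol(\phi_tK)$ when $\e=0$, and use its eventual monotonicity to obtain recurrence. Aazami and Melby-Thompson \cite{aame} diagonalize the same operator $A$ on closed three-manifolds. Finally, producing a Lie algebra from smooth stable and unstable fields is a familiar device for Anosov flows; see Green \cite{gr} and Ghys \cite{gh}.

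Section \ref{section:general} constructs the flow and proves the volume formula. Theorems \ref{main} and \ref{rank} are proved in Section \ref{section:minus}. Section \ref{section:zero}, which the main theorem does not use, proves Theorem \ref{zero}.

\section{\bf The flow of a $\cvc(\e)$ three-manifold}\label{section:general}

Throughout, $(M,g)$ is a complete $\cvc(\e)$ three-manifold of finite volume with extremal curvature $\e\in\{-1,0\}$. Put $s(t)=\sinh t$ if $\e=-1$ and $s(t)=t$ if $\e=0$. Our convention is $R(U,V)=[\n_U,\n_V]-\n_{[U,V]}$.

\subsection{The vector field $\xi$}

Let $S$ be the scalar curvature, and set
$$
T=(\tfrac12S-\e)g-\Ric,\qquad h=\tr T,\qquad \cP=\{h\neq0\}.
$$
In dimension three, $T(\nu,\nu)=\sec(\nu^\perp)-\e$ for each unit vector $\nu$. Since $\e$ is extremal, $T$ is semidefinite, so $T(\nu,\nu)=0$ exactly when $\nu\in\ker T$. The $\cvc(\e)$ condition therefore says that $\ker T$ meets every plane $v^\perp$ nontrivially. Hence $T$ has rank at most one.

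It follows that $\sec\equiv\e$ off $\cP$. On $\cP$ we have $T=h\,\xi^\flat\otimes\xi^\flat$, where the unit vector $\xi$ is determined up to sign and is locally smooth. Thus
\begin{equation}\label{sec}
\sec(\nu^\perp)=\e+h\la\nu,\xi\ra^2,
\end{equation}
and $\cP$ is the set of non-isotropic points. Every plane containing $\xi$ has curvature $\e$, so $R(v,\xi)\xi=\e v$ for $v\perp\xi$.

Let $N\to\cP$ be any finite Riemannian covering, not necessarily connected, on which $\xi$ is globally defined. Then $\vol(N)<\infty$. Let $\phi_t$ be the local flow of $\xi$ on $N$, and define $A:\xi^\perp\to\xi^\perp$ by $Av=\n_v\xi$.

\begin{lem}\label{flow}
The orbits of $\xi$ are geodesics, the flow $\phi_t$ is defined on $N$ for all $t\in\R$, and its Jacobian is
\begin{equation}\label{jacobian}
\ell_t=1+s(t)s'(t)\tr A+s(t)^2(\det A-\e).
\end{equation}
\end{lem}

\begin{proof}
The contracted Bianchi identity says that $\di T=0$, that is,
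$$
\di(h\xi)\,\xi+h\n_\xi\xi=0.
$$
The two terms are orthogonal, so $\n_\xi\xi=0$ and $\di(h\xi)=0$.

For $v\perp\xi_p$, the field $J(t)=d\phi_t(v)$ comes from a variation through orbits. It is therefore a Jacobi field with $J'=\n_J\xi$. As $J(0)$ and $J'(0)$ are orthogonal to $\xi$, so is $J(t)$, and
\begin{equation}\label{jacobi}
J'=AJ,\qquad J''=-\e J.
\end{equation}
Hence $J(t)$ is the parallel translate of $s'(t)v+s(t)Av$. Since $d\phi_t(\xi)=\xi$, the Jacobian at $p$ is $\det(s'(t)I+s(t)A_p)$. This equals (\ref{jacobian}) because $(s')^2=1-\e s^2$.

The equation $\di(h\xi)=0$ means that the flow preserves $h\,d\vol$, so
\begin{equation}\label{conserved}
h(\phi_tp)\,\ell_t(p)=h(p).
\end{equation}
Suppose the orbit of $p$ is defined on a bounded open interval. There $\ell_t(p)$ is bounded, so $h$ is bounded away from $0$ along the orbit. The projected geodesic extends to the closed interval by completeness of $M$, and its endpoints then lie in $\cP$. Lifting it back to $N$ shows that the orbit converges at both ends, and so can be continued.
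\end{proof}

\subsection{Two consequences of finite volume}

\begin{prop}\label{volume}
On $N$ we have $\tr A=0$, $\det A=\e$ and $\n_\xi A=0$. In particular, $\phi_t$ preserves volume.
\end{prop}

\begin{proof}
For each compact $K\subset N$ and all $t\in\R$,
$$
0\leq\vol(\phi_tK)=\vol(K)+s(t)s'(t)\int_K\tr A+s(t)^2\int_K(\det A-\e)\leq\vol(N).
$$
The function $ss'$ is odd, $s^2$ is even, and both are unbounded. So both integrals vanish. As $K$ is arbitrary, $\tr A=0$ and $\det A=\e$. Thus $\ell_t\equiv1$ and $A^2=-\e I$. Now (\ref{jacobi}) gives $(\n_\xi A)J=J''-A^2J=0$.
\end{proof}

\begin{lem}\label{monotone}
Let $\xi$ generate a complete volume preserving flow $\phi_t$ on a manifold of finite volume, and let $f$ be a smooth function.
\begin{enumerate}
\item If $\xi f\geq0$ everywhere, then $\xi f\equiv0$.
\item If $\xi f\equiv f$ or $\xi f\equiv-f$, then $f\equiv0$.
\end{enumerate}
\end{lem}

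\begin{proof}
In (1), the function $u=\arctan f$ is bounded, hence integrable. For $t\geq0$ the continuous function $u\circ\phi_t-u$ is nonnegative and has integral zero, so it vanishes. For (2), apply (1) to $f^2$ or $-f^2$.
\end{proof}

\section{\bf Three-manifolds with extremal vector curvature $-1$}\label{section:minus}

Now let $\e=-1$ and suppose that $M$ is not real hyperbolic, so that $\cP\neq\emptyset$. By Proposition \ref{volume}, the eigenvalues of $A$ are $1$ and $-1$. After replacing $N$ by a further finite covering, there are smooth unit vector fields $X,Y\perp\xi$ on $N$ with
$$
AX=X,\qquad AY=-Y.
$$
Set $c=\la X,Y\ra$, so that $|c|<1$.

\begin{prop}\label{algebra}
The function $c$ is locally constant, and
\begin{equation}\label{brackets}
[\xi,X]=-X,\qquad[\xi,Y]=Y,\qquad[X,Y]=-2c\,\xi.
\end{equation}
\end{prop}

\begin{proof}
Since $A$ is parallel along the orbits, so are its unit eigenvectors: $\n_\xi X=\n_\xi Y=0$. This gives the first two brackets and $\xi c=0$. Consequently
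$$
\xi(Xc)=-Xc,\qquad\xi(Yc)=Yc.
$$
By Lemma \ref{monotone}, $Xc=Yc=0$. Hence $dc=0$.

We have $\la[X,Y],\xi\ra=-\la Y,AX\ra+\la X,AY\ra=-2c$, so $[X,Y]=aX+bY-2c\,\xi$ for smooth functions $a$ and $b$. By the Jacobi identity,
$$
0=[[\xi,X],Y]+[X,[\xi,Y]]=[\xi,[X,Y]]=(\xi a-a)X+(\xi b+b)Y.
$$
By Lemma \ref{monotone} again, $a=b=0$.
\end{proof}

\begin{cor}\label{range}
We have $\cP=M$, and the sectional curvatures at each point have range $[-1,1]$.
\end{cor}

\begin{proof}
The inner products of $X$ and $Y$ are locally constant, and $[X,Y]$ is orthogonal to both. For $U,V\in\{X,Y\}$, Koszul's formula therefore shows that $\n_UV$ is a multiple of $\xi$, namely $-\la AU,V\ra\xi$. Explicitly,
\begin{equation}\label{connection}
\n_XX=-\xi,\qquad\n_XY=-c\,\xi,\qquad\n_YX=c\,\xi,\qquad\n_YY=\xi.
\end{equation}
Since $\n_\xi Y=0$, we obtain $R(X,Y)Y=\n_X\xi+c\n_Y\xi=X-cY$. Hence $\la R(X,Y)Y,X\ra=1-c^2=|X\wedge Y|^2$, and $\sec(\xi^\perp)=1$.

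By (\ref{sec}), $h=2$ on $\cP$. But $h$ is continuous on the connected manifold $M$ and vanishes off $\cP$. So $\cP=M$, and (\ref{sec}) gives the range.
\end{proof}

To pass from the Lie algebra to the group we use a standard theorem of Cartan \cite[Chapter 3]{sh}. Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Let $\omega$ be a $\mathfrak g$-valued one-form on a connected, simply-connected manifold, with $d\omega(U,V)=-[\omega(U),\omega(V)]$ for all $U,V$. Then $\omega$ is the pullback of the left Maurer--Cartan form of $G$ under a smooth map to $G$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is not real hyperbolic. Corollary \ref{range} gives the range of the curvature and shows that $N$ covers $M$. So $X,Y,\xi$ lift to the universal covering $\widetilde M$. By Proposition \ref{algebra}, the lifts have constant inner products and span a three-dimensional Lie algebra $\mathfrak g$. Let $G$ be the corresponding connected, simply-connected group, with the left-invariant metric given by these inner products.

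Define $\omega$ on $\widetilde M$ by $\omega(V)=V$ for $V\in\mathfrak g$. Cartan's theorem applies and gives a map $\widetilde M\to G$ that carries $X,Y,\xi$ to the corresponding left-invariant fields. This map is a local isometry with complete domain. It is therefore a covering, and hence an isometry.

If $c=0$, then (\ref{brackets}) is the Lie algebra of $E(1,1)=\R\ltimes\R^2$, in which $t\in\R$ acts by $\operatorname{diag}(e^{-t},e^t)$. If $c\neq0$, then $H=2\xi$, $E=Y$ and $F=X/c$ satisfy
$$
[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H,
$$
so $G=\widetilde{\SL(2,\R)}$.
\end{proof}

The rank theorem follows by testing one geodesic, as in \cite{scwo1}.

\begin{proof}[Proof of Theorem \ref{rank}]
A nontrivial Jacobi field has isolated zeros, so by continuity positive hyperbolic rank implies $\cvc(-1)$. Suppose the manifold is not real hyperbolic. On its universal covering put $W=X+Y$ and $Z=X-Y$. By (\ref{connection}),
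$$
\n_WW=0,\qquad\n_W\xi=Z,\qquad\n_WZ=-(2-2c)\xi.
$$
Thus an integral curve $\gamma$ of $W$ is a geodesic. By (\ref{sec}), among the planes containing $W$, the minimal curvature $-1$ is attained only by the plane containing $\xi$. So $\xi$ is an eigenvector of $R(\cdot,W)W$ with eigenvalue $-|W|^2=-(2+2c)$, and the Jacobi field given by the hypothesis has the form $J=u\xi$ along $\gamma$. The Jacobi equation becomes
$$
(u''-4u)\xi+2u'Z=0.
$$
Hence $u'\equiv0$ and then $u\equiv0$, a contradiction.
\end{proof}

\section{\bf Three-manifolds with extremal vector curvature $0$}\label{section:zero}

Let $\e=0$. By Proposition \ref{volume}, $A$ is nilpotent and parallel along the orbits. The remaining computation is that of Florit and Ziller \cite[Section 3]{flzi}, with Lemma \ref{monotone} in place of their recurrence argument.

\begin{proof}[Proof of Theorem \ref{zero}]
It suffices to show that $A\equiv0$. Indeed, $\xi$ then spans a parallel line field on $\cP$. By de Rham's theorem, a parallel line field splits off as a Riemannian factor locally, and does so globally on a complete simply-connected manifold.

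Suppose that the flow-invariant open set $\{A\neq0\}$ is not empty. On a finite covering of it, choose orthonormal fields $X,Y\perp\xi$ with $AX=0$ and $AY=\mu X$, where $\mu>0$. Lemma \ref{monotone} applies on this covering. From $\n_\xi A=0$ we get $\n_\xi X=\n_\xi Y=0$ and $\xi\mu=0$. Hence $[\xi,X]=0$ and $[\xi,Y]=-\mu X$, so that
$$
\xi(X\mu)=0,\qquad\xi(Y\mu)=-\mu\,X\mu.
$$
The function $f=-(X\mu)(Y\mu)$ thus has $\xi f=\mu(X\mu)^2\geq0$, and Lemma \ref{monotone} gives $X\mu=0$.

The $X$ and $Y$ components of $R(X,Y)\xi$ are $\Ric(Y,\xi)$ and $-\Ric(X,\xi)$. They vanish because $\xi$ is an eigenvector of $T$. Therefore
$$
0=R(X,Y)\xi=\mu\n_XX-\mu\la[X,Y],Y\ra X.
$$
The two terms are orthogonal, so $\n_XX=0$ and $\la\n_YX,Y\ra=-\la[X,Y],Y\ra=0$. It follows that $\n_YX=-\mu\xi$ and $\n_{[X,Y]}X=0$. Then
$$
R(X,Y)X=-\n_X(\mu\xi)=0,
$$
which contradicts $\sec(\xi^\perp)=h\neq0$.
\end{proof}

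\end{document}
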